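\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[A warped product splitting theorem]{A warped product splitting theorem for 3-manifolds with scalar curvature at least $-6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete orientable 3-manifold with scalar curvature at least $-6$ is the hyperbolic cusp $\HH^3/\Z$ if a set that minimizes perimeter minus twice volume has a cylinder among its boundary components. We assume no further curvature bound, no asymptotic condition and no incompressibility.
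\end{abstract}
\maketitle

\section{Introduction}

A theorem of M. Cai and G. Galloway \cite{CG} says that a complete 3-manifold with nonnegative scalar curvature is flat if it contains a two-sided torus of least area in its isotopy class. Refining a conjecture of D. Fischer-Colbrie and R. Schoen \cite{FS}, they asked whether a minimizing cylinder has the same effect. O. Chodosh, M. Eichmair and V. Moraru \cite{CEM} proved this for absolutely area-minimizing cylinders, and for homologically area-minimizing cylinders that are incompressible. Their method goes back to \cite{AR,Liu,CCE}. H. Hong and G. Wang \cite{HW} extended it to half-cylinders and strips with free or capillary boundary.

For the lower bound $R\ge-6$, the model is the cusp $dt^2+e^{2t}g_0$ with $g_0$ flat. Its slices have mean curvature $2$, and they minimize the \emph{brane action}, which is area minus twice the enclosed volume \cite{WY}. L. Andersson, M. Cai and G. Galloway \cite{ACG} showed that a torus minimizing this action forces the metric to be a cusp nearby. This is the basis of their spinor-free positive mass theorem for asymptotically hyperbolic manifolds. Related splitting theorems appear in \cite{Yau,GJ,HHLS}, and in each of them the splitting surface is compact. The cusp $\HH^3/\Z$, whose slices are cylinders, is less rigid than one might expect. T. Hao, Y. Hu, P. Liu and Y. Shi \cite[Theorem 1.2]{HHLS} constructed a complete non-hyperbolic manifold with $R\ge-6$ that agrees with $\HH^3/\Z$ outside a compact set.

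The question of Cai and Galloway thus has a hyperbolic form: does a cylinder that minimizes the brane action force the manifold to be $\HH^3/\Z$? To our knowledge this has remained open. We show that the answer is yes.

\begin{theorem}\label{main}
Let $(M,g)$ be a smooth, connected, orientable, complete Riemannian 3-manifold without boundary and with $R\ge-6$. Suppose that the boundary of a brane-minimizing set in $M$ has a component $\Sigma$ that is not simply connected. Then $\Sigma$ is a flat cylinder or a flat torus, and $(M,g)$ is isometric to
\[
(\R\times\Sigma,\ dt^2+e^{2t}g_\Sigma),
\]
with $\Sigma$ corresponding to $\{t=0\}$.
\end{theorem}

Here a set is brane-minimizing if no compactly supported change decreases its perimeter minus twice its volume (Definition \ref{def:brane}). This is a condition of homological type, but the cylinder is allowed to be compressible. The torus case is essentially contained in \cite{ACG}; the new case is the cylinder.

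Neither hypothesis on $\Sigma$ can be dropped. If $g_0$ is a complete metric of positive curvature on $\R^2$ or $\mathbb S^2$, then $dt^2+e^{2t}g_0$ has $R>-6$, and $\{t<0\}$ is brane-minimizing because $\operatorname{div}\partial_t=2$. Also, the example of \cite{HHLS} contains horospherical cylinders that minimize the brane action within a tubular neighborhood of fixed width. So stability, and even local minimality, is not enough.

The theorem has the following consequence for foliations.

\begin{corollary}\label{cor}
Let $(M,g)$ be a connected, orientable, complete 3-manifold with $R\ge-6$ that carries a smooth, transversely oriented foliation by surfaces of mean curvature $2$. If some leaf is properly embedded and not simply connected, then $(M,g)$ is $\HH^3/\Gamma$ for a group $\Gamma\cong\Z$ or $\Z^2$ of parabolic translations.
\end{corollary}

As in \cite{Liu,CCE,CEM,HW}, we perturb the problem near one point so that minimizers are forced to pass there, and we obtain new minimizers close to $\Sigma$ as limits. The first difficulty is that such a limit might follow $\Sigma$ for a long way and then close up in a cap, so that it is a plane or a sphere. In \cite{CEM} this is excluded by comparing two caps, since the longer one has too much area. That comparison is not available for the brane action, because extra area can be paid for by volume. We study instead the thin region between $\Sigma$ and the new surface, and we cut \emph{across} it with free boundary $\mu$-bubbles \cite{Gro,CL}. A second perturbation forces these cuts through any given point of the new surface, in the spirit of \cite{Zhu,APX}. Their boundary curves then define a line field on it, which a cap cannot carry.

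The second difficulty is that the region is only known to be thin near one circle. Far away, a cut could lose contact with the new surface. We exclude this by a lower bound for its area that depends only on the circumference of $\Sigma$. On the side where $\Sigma$ is mean convex, the bound comes from a conformal estimate of the type of H. Brezis and F. Merle \cite{BM}. On the other side, it comes from minimality and a capillary problem with a convex reward for wetted area. The use of wetted area as a parameter follows M. Eichmair and T. Koerber \cite{EK}.

Section \ref{sec:stab} contains the consequences of stability that we need. Section \ref{sec:brane} treats brane-minimizing sets and the first perturbation. Section \ref{sec:slab} is devoted to thin slabs, and Section \ref{sec:proof} proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Stability of surfaces}\label{sec:stab}

For a surface with unit normal $\nu$ we write $A=\nabla\nu$, $H=\operatorname{tr}A$, and $\mathring A$ for the trace-free part of $A$. Boundaries are oriented by the outward normal. We write $K$ for the Gauss curvature, $\eta$ for the outward conormal, and $\kappa$ for the geodesic curvature of the boundary, which is positive for a Euclidean disc. The Gauss equation reads
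\begin{equation}\label{gauss}
\Ric(\nu,\nu)+|A|^2=\tfrac12\bigl(R+|\mathring A|^2\bigr)+\tfrac34H^2-K.
\end{equation}

\subsection{Surfaces without boundary}
A surface with $H=2$ is \emph{stable} if the second variation of the brane action is nonnegative. By \eqref{gauss}, this means that
\begin{equation}\label{stab}
\int|\nabla\phi|^2+K\phi^2\ \ge\ \frac12\int\bigl(R+6+|\mathring A|^2\bigr)\phi^2
\end{equation}
for all compactly supported $\phi$. The first lemma is due to Fischer-Colbrie and Schoen \cite{FS}; for the flatness of the cylinder see \cite{BC} or \cite[Appendix C]{CCE}. These results use only the nonnegativity of $-\Delta+K-q$ for a function $q\ge0$.

\begin{lemma}\label{fcs}
Suppose $R\ge-6$. A complete, connected, orientable surface satisfying \eqref{stab} is either simply connected, or is a flat cylinder or torus along which $R=-6$ and $\mathring A=0$.
\end{lemma}

The second lemma is \cite[Theorem 2.3]{ACG}.

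\begin{lemma}\label{acg}
Let $\Sigma$ be an embedded torus in an oriented 3-manifold with $R\ge-6$. If $\Sigma$ minimizes the brane action among nearby normal graphs, then it has a neighborhood isometric to $((-\epsilon,\epsilon)\times\Sigma,\,dt^2+e^{2t}g_\Sigma)$, and $g_\Sigma$ is flat.
\end{lemma}

\subsection{Surfaces with boundary}
Let $T$ be a two-sided, properly embedded surface in a 3-manifold $W$ with boundary. We shall meet two variational problems. In the first, $T$ has prescribed mean curvature $h$ and meets $\partial W$ at the angle $\theta=\pi/2$. In the second, $h=0$ and $T$ is capillary with a constant angle $\theta$. In both cases the second variation with normal speed $\phi$ is
\begin{equation}\label{second}
\int_T|\nabla\phi|^2-\bigl(\Ric(\nu,\nu)+|A|^2+\partial_\nu h\bigr)\phi^2+\int_{\partial T}\Bigl(\kappa-\frac{H_{\partial W}}{\sin\theta}\Bigr)\phi^2 ;
\end{equation}
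see \cite{CL,Lo}. For a function $b$ on $\partial T$ we set
\[
Q_b(\phi)=\int_T|\nabla\phi|^2+(K+3)\phi^2+\int_{\partial T}(\kappa-b)\phi^2 .
\]
The next three lemmas concern the intrinsic geometry of $T$ only.

\begin{lemma}\label{cutoff}
On a complete connected surface $T$ with nonempty boundary there are compactly supported Lipschitz functions $0\le\phi_r\le1$ that increase to $1$ as $r\to\infty$ and satisfy
\[
\int_T|\nabla\phi_r|^2+K\phi_r^2+\int_{\partial T}\kappa\phi_r^2\le2\pi .
\]
\end{lemma}

\begin{proof}
If $T$ is compact, take $\phi_r=1$. Otherwise fix $x_0\in\partial T$ and take $\phi_r=(1-\operatorname{dist}(x_0,\cdot)/r)_+$.

On a complete noncompact surface without boundary, the Fiala--Hartman inequality $\int_{B_t}K\le2\pi-\frac{d}{dt}|\partial B_t|$ gives $\int K\phi_r^2\le2\pi-2r^{-2}|B_r|$ after integration by parts; see \cite[Section 2]{BC}. Since $\int|\nabla\phi_r|^2=r^{-2}|B_r|$, we get $\int|\nabla\phi_r|^2+K\phi_r^2\le2\pi$ on such a surface.

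On the double of $T$, the metric has the form $dt^2+f(|t|,s)^2ds^2$ near $\partial T$. Mollifying in $t$ gives smooth complete metrics that converge locally uniformly. Their curvature measures have locally bounded mass and converge weakly to $K\,dA+2\kappa\,ds$. The corresponding functions $\phi_r$ converge uniformly, so the inequality passes to the limit by lower semicontinuity of the Dirichlet integral. Each half of the double contributes at most $\pi$.
\end{proof}

The following is a two-dimensional form of the rigidity of cusps in \cite{ACG,Gro}.

\begin{lemma}\label{band}
Let $T$ be compact and connected, with $\partial T$ divided into two nonempty unions of components $\Gamma_+$ and $\Gamma_-$. Let $b=\pm2$ on $\Gamma_\pm$. Then $Q_b$ is not positive definite.
\end{lemma}

\begin{proof}
Otherwise $Q_{b+\epsilon}$ is positive definite for some $\epsilon>0$. Its first eigenfunction $\rho>0$ satisfies $-\Delta\rho+(K+3)\rho>0$ and $\partial_\eta\rho+\kappa\rho=(b+\epsilon)\rho$. So the metric $g_T+\rho^2d\vartheta^2$ on $T\times\mathbb S^1$ has $R=2K-2\Delta\rho/\rho>-6$, and its boundary has mean curvature $b+\epsilon$.

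Minimize $\int_{\partial D}\rho-2\int_D\rho$ among regions $D\subset T$ that contain a neighborhood of $\Gamma_-$ and avoid a neighborhood of $\Gamma_+$. Both parts of the boundary are strict barriers. Hence a minimizer exists, and its relative boundary contains a smooth closed curve $c$ in the interior of $T$. The torus $c\times\mathbb S^1$ has $H=2$ and satisfies \eqref{stab} for $\mathbb S^1$-invariant $\phi$. Taking $\phi=1$ contradicts the Gauss--Bonnet theorem.
\end{proof}

\begin{lemma}\label{area}
For every $\ell>0$ there is $a(\ell)>0$ with the following property. If $T$ is compact and connected, $|\partial T|\ge\ell$, and $Q_2\ge0$, then $|T|\ge a(\ell)$.
\end{lemma}

\begin{proof}
We may assume that $\ell\le1$ and that $\alpha=|T|$ is less than $\ell/10$. Constants $C$ depend only on $\ell$. Since $0\le Q_2(1)=2\pi\chi(T)+3\alpha-2|\partial T|$, the surface is a disc. Let $e^v$ be a first eigenfunction of $Q_2$. Then
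\[
K+3-\Delta v\ge|\nabla v|^2\ \text{ in }T,\qquad \partial_\eta v+\kappa=2\ \text{ on }\partial T .
\]
The measure $\mu=(K+3-\Delta v)\,dA+2\,ds$ therefore satisfies
\begin{equation}\label{mu}
\mu\ge|\nabla v|^2dA+2\,ds,\qquad \mu(T)=2\pi+3\alpha\le7 .
\end{equation}
Identify $T$ minus a boundary point conformally with the closed upper half-plane. For $x\in\R$, let $B(x,r)$ be the half-disc of center $x$ and radius $r$. Call it \emph{light} if $\mu(B(x,r))\le\pi-\ell/2$.

\medskip\noindent\textbf{Claim.} \emph{For any such identification, if $B(x,r)$ is light, then $[x-r/2,x+r/2]$ has length at most $C\sqrt\alpha$ in $T$.}
\medskip

Move to the unit disc $\mathbb D$ by a M\"obius map, so that the half-disc and the interval become a fixed set $B$ and a fixed arc $I$. The arc has positive distance from $\overline{\mathbb D}\setminus B$. Write the metric as $e^{2w}|dz|^2$, normalize $v$ to have Euclidean mean zero, and put $u=w+v$. Then $-\Delta_0u=e^{2w}(K-\Delta v)$ in $\mathbb D$ and $\partial_ru+1=2e^w$ on $\partial\mathbb D$. Green's formula for the Neumann problem gives
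\[
u(z)=c+\frac1{2\pi}\int\log\frac{4}{|z-y|\,|1-z\bar y|}\ d(\mu-3\,dA)(y)
\]
for a constant $c$. The kernel is nonnegative, and its mean over $z\in\mathbb D$ is bounded uniformly in $y$. So the mean of $u$ is at least $c-C$. This is also the mean of $w$, which is at most $\frac12\log(\alpha/\pi)$ by Jensen's inequality. Thus $e^c\le C\sqrt\alpha$. For $z\in I$ we obtain
\[
e^{w(z)}\le C\sqrt\alpha\ e^{-v(z)}\exp\Bigl(\frac1\pi\int_B\log\frac2{|z-y|}\,d\mu(y)\Bigr).
\]
Fix $q>1$ with $\beta=q(\pi-\ell/2)/\pi<1$. By Jensen's inequality, the $q$-th power of the last factor is at most the $\mu$-average over $y\in B$ of $(2/|z-y|)^\beta$. So this factor is bounded in $L^q(I)$. By \eqref{mu} and the trace Moser--Trudinger inequality, $e^{-v}$ is bounded in $L^{q/(q-1)}(\partial\mathbb D)$. H\"older's inequality proves the claim.

\medskip
Define $r(x)$ by $\mu(B(x,r(x)))=\pi-\ell/2$. This function is positive, continuous and proper. After an affine change of coordinate, its minimum is $r(0)=1$. Let $B_1=B(0,1)$. By the claim, $B_1\cap\partial T$ has length at most $C\sqrt\alpha$.

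Now change the coordinate by $x\mapsto-1/x$, so that the rest of $\partial T$ becomes $(-1,1)$. Let $r'$ be the corresponding radius function. If $1/2\le|x|\le1$, then the new half-disc $B(x,1/8)$ lies in an old half-disc of radius $2/3$, so $r'(x)\ge1/8$. Let $r_2=r'(x_2)$ be the minimum of $r'$ on $[-1,1]$.

If $r_2\ge1/8$, the claim gives $|\partial T|\le C\sqrt\alpha$. If $r_2<1/8$, then $|x_2|<1/2$, and $B_2=B(x_2,r_2)$ is disjoint from $B_1$. By the claim and the minimality of $r_2$, the length of $B_2\cap\partial T$ is at most $C\sqrt\alpha$. The complement of $B_1\cup B_2$ has $\mu$-measure $3\alpha+\ell$, so by \eqref{mu} it contains boundary of length at most $(3\alpha+\ell)/2$. In both cases $\ell\le\ell/2+3\alpha/2+C\sqrt\alpha$, which bounds $\alpha$ from below.
\end{proof}

\section{Brane-minimizing sets}\label{sec:brane}

Let $(M,g)$ be as in Theorem \ref{main}. All sets below have locally finite perimeter. We write $P$ for perimeter and $|\cdot|$ for volume, area or length as appropriate. In a manifold with boundary, $P$ is the perimeter in the interior, and the intersection of a set with the boundary is understood as a trace.

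\begin{definition}\label{def:brane}
For a precompact open set $U$, let $\B(\Omega;U)=P(\Omega;U)-2|\Omega\cap U|$. We call $\Omega$ \emph{$\epsilon$-brane-minimizing} if
\[
\B(\Omega;U)\le\B(\Omega';U)+\epsilon\qquad\text{whenever }\ \Omega\sd\Omega'\Subset U .
\]
For $\epsilon=0$ we call it \emph{brane-minimizing}.
\end{definition}

The boundary of a brane-minimizing set is a smooth, properly embedded, stable surface with $H=2$. We omit $U$ when we take the difference of the actions of two sets that agree outside a compact set.

We shall often use the standard gluing argument \cite[Theorem 34.5]{Sim}, \cite[Theorem 21.14]{Mag}. If $E_i\to E$ in $L^1_{\rm loc}$, then a compactly supported change of $E$ can be inserted into $E_i$ across the frontier of a suitable larger open set, and the perimeter created on that frontier tends to zero along a subsequence. Together with Allard's theorem and elliptic estimates, this gives the following.

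\begin{lemma}\label{compact}
If $\Omega_k$ is $\epsilon_k$-brane-minimizing and $\epsilon_k\to\epsilon$, then a subsequence converges in $L^1_{\rm loc}$ to an $\epsilon$-brane-minimizing set. If $\epsilon=0$, the perimeter measures converge. If in addition $\partial\Omega_k$ is smooth with mean curvature $2+f_k$, where $f_k\to0$ in $C^\infty_{\rm loc}(M)$, then the boundaries converge locally smoothly with multiplicity one.
\end{lemma}

\begin{lemma}\label{isolated}
Let $\Omega$ be brane-minimizing, let $\Sigma$ be a component of $\partial\Omega$, and let $p\in\Sigma$. There is $r>0$ such that every brane-minimizing set having $\Sigma$ as a boundary component agrees with $\Omega$ in $B_r(p)$.
\end{lemma}

\begin{proof}
The condition $H=2$ determines on which side of $\Sigma$ such a set lies. So if the lemma fails, there are such sets $\Omega_k$ and points $p_k\in\partial\Omega_k\setminus\Sigma$ with $p_k\to p$. By Lemma \ref{compact}, along a subsequence $\partial\Omega_k$ is a single graph in a fixed neighborhood of $p$. This graph lies in $\Sigma$, a contradiction.
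\end{proof}

Fix a brane-minimizing set $\Omega$ and one of its two sides:
\[
N=\overline\Omega,\ \ \sigma=1,\qquad\text{or}\qquad N=M\setminus\operatorname{int}\Omega,\ \ \sigma=-1 .
\]
Then $\partial N=\partial\Omega$ has mean curvature $2\sigma$ as the boundary of $N$. For every bounded $F\subset N$,
\begin{equation}\label{J}
J(F):=\B(\Omega\sd F)-\B(\Omega)=P(F;\operatorname{int}N)-|F\cap\partial N|+2\sigma|F|\ \ge\ 0 .
\end{equation}
Fix $p\in\partial\Omega$ and $0\le\chi\in C_c^\infty(M)$ with $\chi(p)>0$, and put $m(F)=\int_F\chi$. The next proposition moves $\partial\Omega$ slightly into $N$ near $p$. It is important that the force $\lambda\chi$ which it uses is never negative.

\begin{proposition}\label{forced}
For every $m_0>0$ there are $\lambda\in[0,m_0]$ and a possibly unbounded set $F\subset N$ with $0<m(F)\le m_0$ such that $\Omega_F=\Omega\sd F$ has the following properties.
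\begin{enumerate}
\item It is $m_0^2$-brane-minimizing, and it is brane-minimizing if $\lambda=0$.
\item Its boundary is smooth and has mean curvature $2-\sigma\lambda\chi$.
\item Each component of $\partial\Omega_F$ is either disjoint from $\partial\Omega$ or a component of $\partial\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
For bounded $F\subset N$, the set $\Omega\sd F$ is $J(F)$-brane-minimizing. Suppose first that there are bounded sets $F_i\subset N$ with $m(F_i)\to m_0$ and $J(F_i)\to0$. By Lemma \ref{compact}, a subsequential limit $F$ satisfies (1) and (2) with $\lambda=0$.

Otherwise there is $\beta>0$ such that $J(F)\ge\beta$ whenever $|m(F)-m_0|\le\beta$. Choose $0<\lambda<\min(m_0,\beta/m_0)$ and let
\[
I=\inf\{J(F)-\lambda m(F):\ F\subset N\text{ bounded},\ m(F)\le m_0\}.
\]
Pushing $\partial\Omega$ into $N$ near $p$ by an amount $\tau$ gives $J=O(\tau^2)$ and $m\ge c\tau$. Hence $I<0$. Let $F_i$ be a minimizing sequence. For large $i$ we have $J(F_i)<\lambda m_0<\min(m_0^2,\beta)$, and therefore
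\[
|I|/(2\lambda)\le m(F_i)\le m_0-\beta .
\]
Let $F$ be a subsequential limit. Then (1) holds.

Let $\B_\lambda$ be the action obtained from $\B$ by replacing the volume density $2$ with $2-\sigma\lambda\chi$. Let $\Omega'$ be any compactly supported change of $\Omega$, and split $\Omega'\sd\Omega$ into $F'\subset N$ and $F''\subset M\setminus N$. By \eqref{J} for the opposite side,
\[
\B_\lambda(\Omega')-\B_\lambda(\Omega)\ \ge\ J(F')-\lambda m(F')+\lambda m(F'')\ \ge\ J(F')-\lambda m(F'),
\]
with equality if $F''$ is empty. So $\Omega\sd F_i$ is a minimizing sequence for $\B_\lambda$ among all $\Omega'$ with $m(F')\le m_0$. By gluing, $\Omega_F$ minimizes $\B_\lambda$ without constraint in every ball on which the integral of $\chi$ is less than $\beta$. This gives (2).

In both cases $\Omega$ and $\Omega_F$ are nested, and the larger set has the larger prescribed mean curvature. So (3) follows from the strong maximum principle.
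\end{proof}

\section{Thin slabs}\label{sec:slab}

We now study regions such as the set $F$ of Proposition \ref{forced}.

\begin{definition}\label{def:slab}
Let $\sigma\in\{1,-1\}$. A \emph{$\sigma$-slab} is a complete, connected, orientable 3-manifold $W$ with $R\ge-6$ whose boundary components are divided into two groups $\partial_0W$ and $\partial_1W$, such that:
\begin{enumerate}
\item $H=2\sigma$ on $\partial_0W$, and $H\ge-2\sigma$ on $\partial_1W$;
\item a distinguished component $\Sigma$ of $\partial_0W$, the \emph{base}, is a flat cylinder $\R\times(\R/\ell\Z)$;
\item if $\sigma=-1$, then every bounded $E\subset W$ satisfies
\begin{equation}\label{trace}
|E\cap\partial_0W|\le P(E)+|E\cap\partial_1W| .
\end{equation}
\end{enumerate}
A \emph{cut} is a compact, connected, two-sided, properly embedded surface in $W$ whose boundary contains an odd number of noncontractible circles of $\Sigma$.
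\end{definition}

If a cut separates $W$, then each of its sides contains exactly one end of $\Sigma$. We can always arrange that it separates.

\begin{lemma}\label{cover}
Let $T$ be a nonseparating cut in a $\sigma$-slab $W$. The infinite cyclic cover dual to $T$ is a $\sigma$-slab with base isometric to $\Sigma$, and a lift of $T$ is a separating cut in it.
\end{lemma}

\begin{proof}
Any lift of $T$ separates the cover. A distant circle of $\Sigma$ misses $T$, so $\Sigma$ lifts isometrically. Some lift of $\Sigma$ contains an odd number of noncontractible boundary circles of a given lift of $T$, and we take it as the base. To check \eqref{trace} for a bounded set $E$ in the cover, let $f(x)$ be the number of points of $E$ over $x\in W$. Apply \eqref{trace} to the sets $\{f\ge j\}$, sum over $j\geq1$, and use the coarea formula together with $|Df|(W)\le P(E)$.
\end{proof}

The next lemma takes the place of Lemma \ref{area} when the base is not mean convex.

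\begin{lemma}\label{nosmall}
In a $(-1)$-slab, every cut with boundary in $\partial_0W$ has area at least $\min(1/100,\ell^2/144)$.
\end{lemma}

\begin{proof}
Suppose that such a cut has smaller area $\delta$. By Lemma \ref{cover} we may assume that it bounds a set $G_*$. For sets $G$ with $G\sd G_*$ bounded, define
\[
\mathcal P(G)=P(G)+|(G\sd G_*)\cap\partial_1W|,\qquad s(G)=\int_{\partial_0W}(1_G-1_{G_*}).
\]
By \eqref{trace},
\[
|s(G)|\le|(G\sd G_*)\cap\partial_0W|\le\mathcal P(G)+\delta .
\]
Let $\Phi$ be the even convex $C^1$ function that equals $s^2/(20\delta)$ for $|s|\le5\delta$ and is affine for $s\ge5\delta$. Then $|\Phi'|\le1/2$, so $\mathcal P-\Phi(s)\ge(\mathcal P-\delta)/2$. At $G_*$ this functional equals $\delta$. A minimizing sequence $G_i$ therefore satisfies
\[
\mathcal P(G_i)\le3\delta+o(1),\qquad |(G_i\sd G_*)\cap\partial_0W|\le4\delta+o(1).
\]
Pass to a subsequence with $G_i\to G$ in $L^1_{\rm loc}$ and $s(G_i)\to s_*$. Then $|s_*|\le4\delta$.

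\medskip\noindent\textbf{Step 1: the limit is a capillary surface.}
Let $V$ be a large precompact open set that is suitable for gluing and is a product near $\partial W$. Put
\[
e_i=|(G_i\sd G)\cap\partial_0W\cap V|,\qquad \pi_i=\mathcal P(G_i;V)-\mathcal P(G;V).
\]
The trace inequality in a thin collar of $\partial_0W$, together with lower semicontinuity outside the collar, gives $\pi_i\ge e_i-o(1)$. Gluing $G$ into $G_i$ on $V$ gives $\pi_i\le e_i/2+o(1)$. Hence $e_i\to0$ and $\pi_i\to0$. It follows that
\begin{equation}\label{bounds}
P(G)\le3\delta,\qquad |(G\sd G_*)\cap\partial_0W|\le4\delta .
\end{equation}
Gluing in other competitors now shows the following. If a compactly supported change of $G$ changes $\mathcal P$ by $\Delta\mathcal P$ and the wetted area by $\Delta s$, then
\begin{equation}\label{nonlocal}
\Delta\mathcal P\ \ge\ \Phi(s_*+\Delta s)-\Phi(s_*)\ \ge\ \cos\theta\,\Delta s,\qquad\text{where }\cos\theta=\Phi'(s_*)\in[-\tfrac25,\tfrac25].
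\end{equation}
Each component of $\partial_1W$ lies on one side of the original cut. Near such a component, $\mathcal P$ is the full perimeter of $G$ or of its complement, including the part on $\partial_1W$. Since $H\ge2$ there, the maximum principle \cite{Wh} shows that $G$ agrees with $G_*$ near $\partial_1W$. By \cite{Ta,DM}, the relative boundary $T$ of $G$ is a smooth, properly embedded minimal surface that meets $\partial_0W$ at the angle $\theta$.

\medskip\noindent\textbf{Step 2: its boundary curves are short.}
A variation with normal speed $\phi$ changes the wetted area at the rate $\int_{\partial T}\phi/\sin\theta$. We have $\Phi''=1/(10\delta)$ near $s_*$, and $2/\sin\theta\le3$. So \eqref{nonlocal}, \eqref{second} and \eqref{gauss} give
\begin{equation}\label{gain}
\frac1{10\delta}\Bigl(\int_{\partial T}\phi\Bigr)^2\le Q_{-3}(\phi)
\end{equation}
for all compactly supported Lipschitz $\phi$. Let $T_j$ be the components of $T$ with nonempty boundary, and let $L_j=|\partial T_j|$. Let $\phi_{j,r}$ be the functions of Lemma \ref{cutoff} on $T_j$. By \eqref{gain} and \eqref{bounds}, the number $x=\int_{\partial T_j}\phi_{j,r}$ satisfies $x^2\le10\delta(2\pi+9\delta+3x)$. Letting $r\to\infty$, we get
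\[
L_j\le12\sqrt\delta<\ell .
\]
Next apply \eqref{gain} to a finite sum $\sum L_j\phi_{j,r}$ and let $r\to\infty$. This gives $(\sum L_j^2)^2\le110\,\delta\sum L_j^2$. Hence $\sum_jL_j^2\le110\,\delta$, where the sum now runs over all $j$.

Thus $\partial T\cap\Sigma$ is a locally finite family of disjoint contractible circles of length less than $\ell$. By the isoperimetric inequality, the discs they bound in $\Sigma$ have finite total area. The complement of these discs is connected, so it lies entirely inside or entirely outside the trace of $G$. Therefore $G\cap\Sigma$ or $\Sigma\setminus G$ has finite area. This contradicts \eqref{bounds}, because $G_*$ contains exactly one end of $\Sigma$.
\end{proof}

We come to the main result of this section. By a \emph{free boundary area-minimizing surface} we mean the relative boundary of a set that minimizes $P$ under all compactly supported changes, including those that reach $\partial W$. In dimension three these surfaces are smooth and meet $\partial W$ orthogonally. They satisfy density estimates, and they converge in $C^1$ up to the boundary when the sets converge in $L^1_{\rm loc}$. Smoothness and the density estimates also hold with a prescribed mean curvature term \cite{Gru,DM}.

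\begin{proposition}\label{slab}
For every $\ell>0$ there is $a_0(\ell)>0$ with the following property. Let $W$ be a $\sigma$-slab whose base has circumference $\ell$, and suppose that $W$ contains a separating cut $T_0$ with $|T_0|<a_0(\ell)$. Let $S$ be a component of $\partial_1W$. Then:
\begin{enumerate}
\item $H=-2\sigma$ on $S$.
\item $S$ carries a continuous line field. Through each point of $S$ passes a properly embedded integral curve of this field, which lies in the boundary of a free boundary area-minimizing surface of area at most $|T_0|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_0$ be the minimum of the constant $a(\ell/2)$ of Lemma \ref{area} and half the constant of Lemma \ref{nosmall}. Let $G_0$ be one side of $T_0$, and let $n$ be the outward normal of $W$. Put $b=2\sigma$ on $\partial_0W$ and $b=-2\sigma$ on $\partial_1W$. Fix $q\in S$ and a precompact open neighborhood $U$ of $q$ in $S$.

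\medskip\noindent\textbf{Step 1: perturbing the metric.}
We make the scalar curvature strictly larger than $-6$ near $T_0$, at the cost of the mean curvature bound on $U$.

Choose a connected, precompact, relatively open set $O\supset T_0\cup\overline U$ whose frontier is smooth and transverse to $\partial W$. Choose $0\le f\in C_c^\infty(U)$ with $f\not\equiv0$. Solve the coercive problem
\[
\Delta v_0=4v_0\ \text{ in }O,\qquad \partial_nv_0+v_0=f\ \text{ on }O\cap\partial W,\qquad v_0=0\ \text{ on the frontier of }O .
\]
The solution is smooth and positive on $O$, and it is continuous on $\overline O$ by \cite{St}. Take $0<\tau<\min_{T_0}v_0$, and let $\zeta$ be a smooth convex function that vanishes on $[0,\tau]$ and is positive on $(\tau,\infty)$. Then $v=\zeta(v_0)$ is smooth, compactly supported and positive on $T_0$. Convexity gives
\[
v\le v_0\zeta'(v_0),\qquad \Delta v\ge4v_0\zeta'(v_0),
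\]
and we also have $|\nabla v|^2\le Cv_0\zeta'(v_0)$. So for small $\epsilon>0$,
\[
4\Delta v-2\epsilon|\nabla v|^2\ge14v\ \text{ in }W,\qquad \partial_nv\le-v\ \text{ on }\partial W\setminus U .
\]
The metric $\tilde g=e^{-2\epsilon v}g$ has
\[
\tilde R=e^{2\epsilon v}\bigl(R+4\epsilon\Delta v-2\epsilon^2|\nabla v|^2\bigr),\qquad \tilde H=e^{\epsilon v}(H-2\epsilon\,\partial_nv).
\]
Using $e^x(1-x)\le1$, we obtain
\begin{equation}\label{perturbed}
\tilde R\ge-6+2\epsilon v\ \text{ in }W,\qquad \tilde H\ge b\ \text{ on }\partial W\setminus U .
\end{equation}
We take $\epsilon$ so small that $g/2\le\tilde g\le g$.

\medskip\noindent\textbf{Step 2: a free boundary $\mu$-bubble.}
Choose a smooth proper function $d$ on $W$ that vanishes exactly on $T_0$, is negative on the rest of $G_0$ and positive elsewhere, and satisfies $|\nabla d|\le1$ everywhere and $\partial_nd=0$ outside a compact set. It is obtained by smoothing and scaling the signed distance to $T_0$ and making it constant along short normal segments at $\partial W$. Choose $d_0>0$ with $v>0$ on $\{|d|\le d_0\}$.

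Let $L$ be large, with $\pm L$ regular values of $d$. Let $\varphi$ be a smooth, odd, increasing function on $(-L,L)$ with $\varphi(t)=4/(L-t)$ for $t\ge d_0$ and $\varphi'\le C/L$ on $[-d_0,d_0]$, where $C$ is independent of $L$. Put $h=-\varphi(d)$. Where $|d|\ge d_0$ we have $|\tilde\nabla h|\le h^2/2$. Together with \eqref{perturbed}, this shows that for $L$ large
\begin{equation}\label{strict}
\tfrac12(\tilde R+6)+\tfrac34h^2-|\tilde\nabla h|>0\qquad\text{on }\{|d|<L\}.
\end{equation}
Among sets $G$ with $G\sd G_0\Subset\{|d|<L\}$, minimize
\begin{equation}\label{bubble}
\tilde P(G)-\int(1_G-1_{G_0})h\,d\tilde V=\tilde P(G)+\int_{G\sd G_0}|h|\,d\tilde V .
\end{equation}
Near $\{|d|=L\}$, the unit field $\tilde\nabla d/|\tilde\nabla d|$ is tangent to $\partial W$ and has bounded divergence, while $|h|\to\infty$. By the divergence theorem, truncating $G\sd G_0$ at a fixed level of $|d|$ close to $L$ does not increase \eqref{bubble}. So a minimizer $G$ exists; compare \cite{CL}. Its relative boundary is smooth and compact, has mean curvature $h$, and meets $\partial W$ orthogonally. Comparison with $G_0$ gives $\tilde P(G)\le|T_0|$. Since $G$ contains exactly one end of $\Sigma$, some component $T$ of its relative boundary is a cut.

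We claim that
\begin{equation}\label{meets}
\tilde H<b\quad\text{at some point of }\partial T .
\end{equation}
Otherwise \eqref{second}, \eqref{gauss} and \eqref{strict} show that $Q_b$ is positive definite on $(T,\tilde g)$. By Lemma \ref{band}, $\partial T$ cannot meet both $\partial_0W$ and $\partial_1W$, so it lies in $\partial_0W$. If $\sigma=1$, this contradicts Lemma \ref{area}, since the $\tilde g$-length of $\partial T$ is at least $\ell/2$. If $\sigma=-1$, it contradicts Lemma \ref{nosmall}, since the $g$-area of $T$ is at most $2|T_0|$. This proves \eqref{meets}. In particular, $\partial T$ meets $U$.

\medskip\noindent\textbf{Step 3: proof of (1).}
If $H>b$ at $q$, choose $U$ so that $H>b$ on $\overline U$. For small $\epsilon$ we then have $\tilde H\ge b$ on all of $\partial W$. This contradicts \eqref{meets}.

\medskip\noindent\textbf{Step 4: proof of (2).}
Let $P_0\le|T_0|$ be the infimum of $P(G)$ over all $G$ with $G\sd G_0$ bounded. Let $\mathcal G$ be the class of $L^1_{\rm loc}$ limits of minimizing sequences for this problem. By gluing, each member of $\mathcal G$ is bounded by a free boundary area-minimizing surface of area at most $P_0$. The class is compact in $L^1_{\rm loc}$, by a diagonal argument. It is also closed under intersection, because
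\[
P(G\cap G')+P(G\cup G')\le P(G)+P(G')
\]
shows that the intersection of two minimizing sequences is a minimizing sequence.

Apply Steps 1 and 2 with neighborhoods $U_k$ shrinking to $q$, with $\epsilon_k$ so small that $\tilde g_k\to g$ smoothly, and with $L_k\to\infty$. Then $h_k\to0$ locally uniformly. Comparing the minimizers $G_k$ with any fixed competitor shows that $P(G_k)\to P_0$. So a subsequence converges to some $G\in\mathcal G$. The relative boundary of $G_k$ meets $U_k$. By the density estimates, which are uniform near $q$, the relative boundary of $G$ contains $q$.

Define the line at $q$ to be the tangent line of the curve in which this surface meets $S$. It does not depend on the choice of $G$. Indeed, if $G$ and $G'$ gave different lines, then $G\cap G'\in\mathcal G$ would have a corner at $q$. The line field is continuous by the compactness of $\mathcal G$ and $C^1$ convergence. The boundary curves on $S$ of members of $\mathcal G$ are the required integral curves.
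\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We call a surface in $M$ a \emph{leaf} if it is a component of the boundary of a brane-minimizing set and is not simply connected. By Lemma \ref{fcs}, a leaf $\Sigma$ is a flat cylinder or torus on which $A$ is the identity. By \eqref{gauss}, its Jacobi operator is $\Delta_\Sigma$. We write $\ell(\Sigma)$ for the length of its shortest closed geodesic.

\begin{proposition}\label{nearby}
Let $\Sigma$ be a leaf, let $p\in\Sigma$, and let $e$ be either unit normal at $p$. Then $M$ has constant sectional curvature $-1$ at all points of $\Sigma$. Moreover, there are numbers $\delta_k\downarrow0$ and leaves $S_k$ through $\exp_p(\delta_ke)$ that are disjoint from $\Sigma$, converge smoothly to $\Sigma$ near $p$, and satisfy
\[
\ell(S_k)\le e^{2\delta_k}\ell(\Sigma).
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be a component of $\partial\Omega$. If $\Sigma$ is a torus, we apply Lemma \ref{acg}. Moving $\Sigma$ to a nearby parallel slice does not change the brane action, so these slices are the required leaves.

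Now let $\Sigma=\R\times(\R/\ell\Z)$, with first coordinate $z$ and $z(p)=0$. Let $N$ be the side of $\partial\Omega$ into which $e$ points, and let $\sigma$ be its sign. We use Fermi coordinates near compact parts of $\Sigma$, with $t\ge0$ in $N$. Take $r$ from Lemma \ref{isolated}, small enough for $B_r(p)$ to lie in such a chart, and take $\chi$ supported in $B_r(p)$. Apply Proposition \ref{forced} with a sequence of values $m_0\to0$. This gives sets $F_k$ and $\Omega_k=\Omega\sd F_k$, and numbers $\lambda_k\to0$.

\medskip\noindent\textbf{Step 1: the slab.}
By Lemma \ref{compact}, a subsequence of $\Omega_k$ converges smoothly to a brane-minimizing set $\Omega_\infty$. It is nested with $\Omega$ and agrees with $\Omega$ on $\{\chi>0\}$. By the strong maximum principle, $\Sigma$ is a component of $\partial\Omega_\infty$. By Lemma \ref{isolated}, $\Omega_\infty=\Omega$ in $B_r(p)$.

So near $\operatorname{supp}\chi$ and near any given compact part of $\Sigma$, we have $F_k=\{0\le t\le u_k\}$ for large $k$, where $u_k\to0$ smoothly. Since $m(F_k)>0$, the function $u_k$ is not identically zero. By Proposition \ref{forced}(3), $u_k>0$, and $\partial\Omega_k$ is disjoint from $\Sigma$. Let $S_k$ be the component of $\partial\Omega_k$ that contains the graph of $u_k$, and put $\delta_k=u_k(p)$.

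Let $W_k$ be the closure of the component of $F_k$ adjacent to $\Sigma$. Put
\[
\partial_0W_k=W_k\cap\partial\Omega,\qquad \partial_1W_k=W_k\cap\partial\Omega_k .
\]
By Proposition \ref{forced}, $W_k$ is a smooth manifold with boundary, and
\begin{equation}\label{force}
H=2\sigma\ \text{ on }\partial_0W_k,\qquad H=-2\sigma+\lambda_k\chi\ \text{ on }\partial_1W_k .
\end{equation}
If $\sigma=-1$, then \eqref{trace} follows from \eqref{J}. Thus $W_k$ is a $\sigma$-slab with base $\Sigma$. The annulus
\[
T_k=\{z=0,\ 0\le t\le u_k\}
\]
is a cut, and $|T_k|\to0$.

If $T_k$ does not separate, we pass to the cover of Lemma \ref{cover}. The regions $\{|z|\le\Lambda,\ 0\le t\le u_k\}$ lift isometrically, and so does $S_k$ if it is simply connected. Hence the arguments below are unaffected.

\medskip\noindent\textbf{Step 2: the force vanishes.}
For large $k$, Proposition \ref{slab}(1) and \eqref{force}, evaluated at the point of $S_k$ over $p$, give $\lambda_k=0$. So $\Omega_k$ is brane-minimizing.

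The functions $u_k$ and $0$ now solve the same equation $H=2$. Hence $u_k$ solves a linear elliptic equation whose coefficients converge to those of the Jacobi operator $\Delta_\Sigma$. By the Harnack inequality, a subsequence of $u_k/\delta_k$ converges to a positive harmonic function on $\Sigma$. On a flat cylinder such a function is constant. Thus
\begin{equation}\label{harnack}
u_k/\delta_k\to1\qquad\text{in }C^\infty_{\rm loc}(\Sigma).
\end{equation}

\medskip\noindent\textbf{Step 3: $S_k$ has no cap.}
Suppose that $S_k$ is simply connected for infinitely many $k$. For these $k$, let $c_k$ be the integral curve of Proposition \ref{slab}(2) through the point of $S_k$ over $p$. It lies in the boundary of a free boundary area-minimizing surface $Y_k$. By \eqref{harnack},
\[
|Y_k|\le|T_k|\le2\ell\delta_k .
\]
Fix $\Lambda>0$. If $c_k$ is not closed, it leaves the graph over $\{|z|\le\Lambda\}$. So it contains, within this graph, a point with $|z|=j\delta_k$ for every integer $0\le j\le\Lambda/\delta_k$. The balls of $W_k$ of radius $\delta_k/4$ about these points are disjoint. By \eqref{harnack}, they converge to a Euclidean half-ball after rescaling by $1/\delta_k$. The density estimate shows that each of them contains area at least $c_0\delta_k^2$ of $Y_k$, where $c_0>0$ is an absolute constant. Hence $|Y_k|\ge c_0\Lambda\delta_k$ for large $k$. This is impossible if $\Lambda>2\ell/c_0$.

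So $c_k$ is closed for large $k$, and it bounds a disc in $S_k$. This disc carries a continuous line field tangent to its boundary, which contradicts the Poincar\'e--Hopf theorem. We conclude that $S_k$ is a leaf for all large $k$.

\medskip\noindent\textbf{Step 4: curvature and length.}
The shape operators of $\Sigma$ and $S_k$ are both the identity. Divide their difference by $\delta_k$ and use \eqref{harnack}. It follows that the shape operator of the parallel surfaces of $\Sigma$ has vanishing $t$-derivative at $t=0$. By the Riccati equation, every plane containing $\nu$ has sectional curvature $-1$. The Gauss equation gives curvature $K-\det A=-1$ for $T\Sigma$. The Codazzi equation shows that the remaining components of the curvature tensor vanish. So $M$ has constant curvature $-1$ along $\Sigma$.

Finally, the graph of $u_k$ over the circle $\{z=0\}$ is a simple closed curve in $S_k$. By \eqref{harnack}, its length is at most $(1+\delta_k+o(\delta_k))\ell$. Its geodesic curvature tends to zero and $S_k$ is flat, so it is noncontractible by the Gauss--Bonnet theorem. Hence $\ell(S_k)\le e^{2\delta_k}\ell$ for large $k$.
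\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that every point $q\in M$ lies on a leaf. Fix $p\in\Sigma$. Let $\mathcal K$ be the set of points $x$ that lie on a leaf $\Sigma'$ with
\begin{equation}\label{potential}
\ell(\Sigma')\,e^{2\operatorname{dist}(x,q)}\le\ell(\Sigma)\,e^{2\operatorname{dist}(p,q)} .
\end{equation}
It contains $p$.

The set $\mathcal K$ is closed. Indeed, let $x_i\to x$, with corresponding leaves $\Sigma_i$. By Lemma \ref{compact}, the minimizing sets subconverge smoothly, and the component of the limit boundary through $x$ is flat. Each $x_i$ lies on a closed geodesic of $\Sigma_i$ of length $\ell(\Sigma_i)$. These lengths are bounded above by \eqref{potential} and bounded below by smooth convergence. The geodesics therefore subconverge to a closed geodesic. So the limit component is a leaf, and it satisfies \eqref{potential} at $x$.

Let $x$ be a point of $\mathcal K$ nearest to $q$, and let $\Sigma'$ be a corresponding leaf. Suppose that $x\ne q$. A point of $\Sigma'$ closer to $q$ would also belong to $\mathcal K$. So a minimizing geodesic from $x$ to $q$ leaves $\Sigma'$ orthogonally. Apply Proposition \ref{nearby} in this direction. For large $k$, the point at distance $\delta_k$ along the geodesic belongs to $\mathcal K$, a contradiction. Thus $q$ lies on a leaf.

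By Proposition \ref{nearby}, $M$ has constant curvature $-1$. Write $M=\HH^3/\Gamma$. Since $A$ is the identity on a leaf, every leaf lifts to horospheres. We use the upper half-space model with height $y$, write $H_y$ for the horizontal horospheres, and assume that $\Sigma$ is the image of $H_1$. Because $\Sigma$ is not simply connected, $\Gamma$ contains a nontrivial horizontal translation.

Let $\mathcal Y$ be the set of $y>0$ for which the image of $H_y$ is a leaf. It contains $1$, and it is closed in $(0,\infty)$ by Lemma \ref{compact}. Given $y\in\mathcal Y$, apply Proposition \ref{nearby} on the lower side of $H_y$. For large $k$, the leaf $S_k$ lifts to a horosphere that is disjoint from $H_y$ and whose horoball meets $H_y$. This horoball contains $H_y$, so it is centered at $\infty$. Hence $\mathcal Y$ has no smallest element, and $\inf\mathcal Y=0$.

If some $\gamma\in\Gamma$ did not fix $\infty$, then $\gamma H_y$ would cross $H_y$ transversally for all small $y$. This is impossible, since leaves are embedded. So $\Gamma$ fixes $\infty$. A discrete, torsion-free group of orientation-preserving isometries that fixes $\infty$ and contains a translation consists of translations. Therefore $\Sigma=H_1/\Gamma$, and with $t=-\log y$ we obtain $g=dt^2+e^{2t}g_\Sigma$.
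\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The unit normal field $X$ of the foliation has $\operatorname{div}X=2$. Let $\Sigma$ be the given leaf of the foliation. If $\Sigma$ separates $M$, then the side out of which $X$ points is brane-minimizing by the divergence theorem, and Theorem \ref{main} applies.

If $\Sigma$ does not separate, the same argument applies to a lift of $\Sigma$ in the dual infinite cyclic cover. That cover is then a cusp in which the lift is a slice. Every isometry of the cusp preserves each slice, because different slices have different injectivity radii. But a nontrivial deck transformation moves the lift off itself, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} M. Anderson and L. Rodr\'iguez, \emph{Minimal surfaces and 3-manifolds of nonnegative Ricci curvature}, Math. Ann. 284 (1989), 461--475.

\bibitem{ACG} L. Andersson, M. Cai and G. Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 9 (2008), 1--33.

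\bibitem{APX} G. Antonelli, M. Pozzetta and K. Xu, \emph{A sharp spectral splitting theorem}, arXiv:2412.12707.

\bibitem{BC} P. B\'erard and P. Castillon, \emph{Inverse spectral positivity for surfaces}, Rev. Mat. Iberoam. 30 (2014), 1237--1264.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CG} M. Cai and G. Galloway, \emph{Rigidity of area minimizing tori in 3-manifolds of nonnegative scalar curvature}, Comm. Anal. Geom. 8 (2000), 565--573.

\bibitem{CCE} A. Carlotto, O. Chodosh and M. Eichmair, \emph{Effective versions of the positive mass theorem}, Invent. Math. 206 (2016), 975--1016.

\bibitem{CEM} O. Chodosh, M. Eichmair and V. Moraru, \emph{A splitting theorem for scalar curvature}, Comm. Pure Appl. Math. 72 (2019), 1231--1242.

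\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem{DM} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015), 473--568; and \emph{Dimensional estimates for singular sets in geometric variational problems with free boundaries}, J. Reine Angew. Math. 725 (2017), 217--234.

\bibitem{EK} M. Eichmair and T. Koerber, \emph{The Penrose inequality in extrinsic geometry}, preprint, 2024.

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{GJ} G. Galloway and H. C. Jang, \emph{Some scalar curvature warped product splitting theorems}, arXiv:1907.09396.

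\bibitem{Gro} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, vol. 1, World Scientific, 2023.

\bibitem{Gru} M. Gr\"uter, \emph{Optimal regularity for codimension one minimal surfaces with a free boundary}, Manuscripta Math. 58 (1987), 295--343.

\bibitem{HHLS} T. Hao, Y. Hu, P. Liu and Y. Shi, \emph{Rigidity and non-rigidity of $\HH^n/\Z^{n-2}$ with scalar curvature bounded from below}, SIGMA 19 (2023), 083.

\bibitem{HW} H. Hong and G. Wang, \emph{A splitting theorem for 3-manifold with nonnegative scalar curvature and mean-convex boundary}, arXiv:2501.08677.

\bibitem{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013), 367--375.

\bibitem{Lo} E. Longa, \emph{Low index capillary minimal surfaces in Riemannian 3-manifolds}, J. Geom. Anal. 32 (2022).

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

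\bibitem{Sim} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem{St} G. Stampacchia, \emph{Problemi al contorno ellittici, con dati discontinui, dotati di soluzioni h\"olderiane}, Ann. Mat. Pura Appl. 51 (1960), 1--37.

\bibitem{Ta} J. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations 2 (1977), 323--357.

\bibitem{Wh} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.

\bibitem{WY} E. Witten and S.-T. Yau, \emph{Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999), 1635--1655.

\bibitem{Yau} S.-T. Yau, \emph{Geometry of three manifolds and existence of black hole due to boundary effect}, Adv. Theor. Math. Phys. 5 (2001), 755--767.

\bibitem{Zhu} J. Zhu, \emph{Rigidity results for complete manifolds with nonnegative scalar curvature}, J. Differential Geom. 125 (2023), 623--644.

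\end{thebibliography}
\end{document}
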